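# Confined amenable subgroups beyond trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confined amenable subgroups are the obstruction to simplicity of reduced C\*-algebras of groups and minimal étale groupoids. The standard examples in which this obstruction is present although the amenable radical is trivial come from actions on trees. We show that no tree, and indeed no finite-dimensional CAT(0) space, need be present. Every countable group embeds into a finitely generated simple group that has the unique trace property, is not C\*-simple, and fixes a point whenever it acts isometrically on a complete CAT(0) space of finite dimension. The groups are generated by automorphisms supported on half-spaces of a right-angled Coxeter group of infinite rank, which is built from a Thompson-like group. We also deduce that there are Kazhdan groups with the unique trace property that are not C\*-simple.

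## 1 Introduction

A discrete group $G$ is C\*-simple if its reduced C\*-algebra $\mathrm C^*_{\mathrm{red}}(G)$ is simple. Building on [KK17, BKKO17], Kennedy [Ken20] proved that this happens exactly when $G$ has no confined amenable subgroup. Kennedy, Kim, Li, Raum and Ursu [KKLRU] extended the criterion to étale groupoids. Boldrini [Bol26] then showed that a minimal second countable Hausdorff étale groupoid with compact unit space has a simple reduced C\*-algebra if and only if its generic isotropy group is C\*-simple. So for these groupoids the simplicity problem comes down to a question about groups: where do confined amenable subgroups come from?

A non-trivial amenable normal subgroup is the obvious source. It is the only source for linear groups [BKKO17], and for groups with rapid decay by a theorem of Barnett, Gondek and Kalantar (see [ACW26]). Le Boudec [LB17] discovered a second source. He constructed groups with trivial amenable radical that are not C\*-simple, and showed that every countable group embeds into a countable group of this kind. His groups act on trees, with non-trivial amenable fixators of half-trees. The later examples in [IO17, BIO20] are amalgams and HNN extensions, and rest on the same mechanism.

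This suggests a structure theorem in the spirit of Stallings' theorem. If $G$ has trivial amenable radical and is not C\*-simple, one might expect $G$, or at least a subnormal subgroup of $G$, to act on a tree without a fixed point. Our main result rules this out, even if trees are replaced by arbitrary finite-dimensional CAT(0) spaces.

**Theorem A** (See Theorem 6.1). *Every countable group embeds into a finitely generated simple group $G$ with the following properties.*

- *$G$ has a locally finite confined subgroup. The algebra $\mathrm C^*_{\mathrm{red}}(G)$ has a unique tracial state, and it has a strictly decreasing sequence of ideals with zero intersection. In particular, $G$ is not C\*-simple.*
- *Every isometric action of $G$ on a complete CAT(0) space of finite dimension has a global fixed point.*

*There are continuum many pairwise non-isomorphic such groups.*

Dimension means covering dimension, and the actions are not assumed to be semisimple. Thus $G$ has Serre's property FA, and it fixes a point in every finite-dimensional CAT(0) cube complex. As $G$ is simple, passing to a subnormal subgroup does not help. To our knowledge, no infinite simple group with property FA was known to have the unique trace property without being C\*-simple.

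Let us describe the construction. We start from a group $B$ of homeomorphisms of the Cantor set, such as Thompson's group $V$, and a subgroup of $B$ isomorphic to $\mathrm{Alt}(5)$. The conjugates of this subgroup index the generators of a right-angled Coxeter group, and two generators commute when the corresponding supports are disjoint. Each conjugate fixes its own wall in the Cayley graph pointwise. It can therefore be applied on one side of the wall only, and we call the resulting automorphisms flips.

**Theorem B** (See Theorems 3.5, 4.2 and 5.2). *Let $B$ be a finitely generated simple full group of homeomorphisms of the Cantor set that is transitive on non-empty proper clopen sets. Then the group generated by all flips contains $B$, is finitely generated and simple, and has the two properties in Theorem A.*

Two features of the construction work against each other. Flips along crossing walls commute, which makes the flips pointing away from a vertex generate a locally finite group. On the other hand there are arbitrarily large families of pairwise crossing walls, and the resulting commuting subgroups force fixed points in finite dimensions. The group $B$ contains no amenability of its own. It is generated by products of two flips pointing in opposite directions.

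If one gives up simplicity of the group, the wreath-like products of Chifan, Ioana, Osin and Sun [CIOS23] also give property (T).

**Corollary C** (See Corollary 6.3). *Every countable group embeds into a group with Kazhdan's property (T) that has the unique trace property and is not C\*-simple.*

Several ingredients are borrowed.

- Automorphisms supported on half-spaces, and their use in simplicity proofs, go back to Tits [Tit70]. They were developed for complexes by Haglund and Paulin [HP98] and Lazarovich [Laz18].
- The idea of allowing only finitely many singularities in order to obtain locally finite stabilisers is Le Boudec's [LB17]. A version for right-angled buildings appears in Bossaert's thesis [Bos21].
- The fixed point argument uses Bridson's Helly-type results [Bri12]. Arguments of this kind were applied to Thompson-like groups by Kato [Kat19].

Our contribution is the construction that lets these ideas work in one group.

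We should be clear about what is not achieved. The results are counterexamples, and they fall short of a structure theory for confined amenable subgroups. We do not obtain a group that is both simple and Kazhdan. We do not decide whether a trivial amenable radical implies C\*-simplicity for residually finite groups, or for groups without free subgroups.

### Organisation of the article

Section 2 collects preliminaries. In Section 3 we construct the groups, find the confined subgroup and exhibit the ideals. Section 4 proves simplicity, and Section 5 proves the fixed point property. In Section 6 we deduce Theorem A and Corollary C.

## 2 Preliminaries

### 2.1 Confined subgroups and C\*-simplicity

A subgroup $K\le G$ is *confined* if there is a finite subset of $G\setminus\{e\}$ that meets every conjugate of $K$. If $G$ acts on a set with amenable point stabilisers, then the permutation representation is weakly contained in the regular representation, so it extends to $\mathrm C^*_{\mathrm{red}}(G)$. We use two results from [BKKO17].

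- The canonical trace is the only tracial state on $\mathrm C^*_{\mathrm{red}}(G)$ if and only if the amenable radical of $G$ is trivial.
- Normal subgroups of C\*-simple groups are C\*-simple.

### 2.2 Right-angled Coxeter groups

Let $S$ be a set with a symmetric irreflexive relation $\perp$, and put

$$W=\langle\, r_s,\ s\in S \mid r_s^2=1,\ \ r_sr_t=r_tr_s \text{ for } s\perp t\,\rangle .$$

Let $\Delta$ be the Cayley graph, with edges $\{w,wr_s\}$ and path metric $d$. It is bipartite. Write $W_s=\langle r_t : t\perp s\rangle$. The following facts are standard (see [Dav08]). They hold for infinite $S$, since $W$ is the union of its standard subgroups of finite rank.

**(W1)** A word is reduced unless it has a subword $r_sur_s$ in which every letter $r_t$ of $u$ satisfies $t\perp s$. Two reduced words represent the same element if and only if they differ by interchanges of adjacent commuting letters.

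**(W2)** The set $\mathfrak h_s=\{w : d(w,r_s)<d(w,1)\}$ consists of the elements that have a reduced word beginning with $r_s$. Its complement is $r_s\mathfrak h_s$. The edges joining it to its complement are the edges $\{u,ur_s\}$ with $u\in W_s$. We have $w\mathfrak h_s=\mathfrak h_t$ if and only if $s=t$ and $w\in W_s$.

The sets $w\mathfrak h_s$ are the *half-spaces*. Every oriented edge enters exactly one half-space, which consists of the vertices closer to its end than to its origin. So all automorphisms of $\Delta$ permute the half-spaces. Two half-spaces *cross* if they cut $W$ into four non-empty pieces.

**(W3)** Two half-spaces cross if and only if they are of the form $w\mathfrak h_s$ and $w\mathfrak h_t$ with $s\perp t$.

By (W1), if $s\ne t$ and $s\not\perp t$, then $\mathfrak h_s\cap\mathfrak h_t=\emptyset$.

### 2.3 Fixed points in CAT(0) spaces

Let $Y$ be a complete CAT(0) space of dimension at most $n$. Isometries of finite order have fixed points, and fixed point sets are closed and convex. We use the following two results from [Bri12, Section 3]. The second is the case $k_1=\dots=k_{n+1}=1$ of the Bootstrap Lemma proved there.

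**Theorem 2.1** (Helly's theorem). *Let $\Sigma$ be a finite set of isometries of $Y$. If every subset of $\Sigma$ with at most $n+1$ elements has a common fixed point, then $\Sigma$ has a common fixed point.*

**Theorem 2.2** (Product lemma). *Let $\Sigma_0,\dots,\Sigma_n$ be sets of isometries of $Y$ such that every element of each $\Sigma_i$ has a fixed point. Assume that $\Sigma_i$ and $\Sigma_j$ commute elementwise for $i\neq j$. Then there is $i$ such that every finite subset of $\Sigma_i$ has a common fixed point.*

## 3 Groups generated by flips

### 3.1 The construction

Let $X$ be the Cantor set.

**Definition 3.1.** A group $B\le \mathrm{Homeo}(X)$ is *admissible* if

- (B1) $B$ is finitely generated and simple,
- (B2) $B$ is full, that is, it contains every homeomorphism that locally agrees with elements of $B$, and
- (B3) $B$ is transitive on the non-empty proper clopen subsets of $X$.

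Fix an admissible group $B$. Choose disjoint non-empty clopen sets $D_1,\dots,D_5$ whose union is not $X$, and choose $b_i\in B$ with $b_iD_1=D_i$. Let $\sigma\in\mathrm{Alt}(5)$ act as $b_{\sigma(i)}b_i^{-1}$ on $D_i$ and trivially elsewhere. By (B2), this defines a subgroup $C\cong\mathrm{Alt}(5)$ of $B$ with support $\bigcup_i D_i$.

Let $S$ be the countable set of conjugates of $C$ in $B$. For $b\in B$ and $s\in S$ we write $b.s=bsb^{-1}$. By (B3), every non-empty proper clopen set is the support of some $s\in S$. The action of $B$ on $S$ is non-trivial, hence faithful. Declare

$$s\perp t \iff \operatorname{supp}s\cap\operatorname{supp}t=\emptyset ,$$

and let $W$ and $\Delta$ be as in Section 2.2. The group $B$ acts on $W$ by $b(r_s)=r_{b.s}$, and we put $\Gamma=W\rtimes B$.

The group $\Gamma$ acts on $\Delta$ by $(vb)\cdot w=v\,b(w)$. It is transitive on half-spaces. Since $B$ is faithful on $S$, an element of $\Gamma$ is determined by its restriction to any ball of radius one. We regard $\Gamma$ as a subgroup of $\mathrm{Aut}(\Delta)$.

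An element $c$ of the subgroup $s$ satisfies $c.s=s$, and $c.t=t$ for all $t\perp s$. Therefore

$$\text{the subgroup } s\le\Gamma \text{ commutes elementwise with } r_s \text{ and with } W_s. \tag{3.1}$$

For a half-space $\mathfrak h=\gamma\mathfrak h_s$ with $\gamma\in\Gamma$, put $C_{\mathfrak h}=\gamma s\gamma^{-1}\le\Gamma$. This is well defined. Indeed, if $wb\,\mathfrak h_s=\mathfrak h_t$, then $b.s=t$ and $w\in W_t$ by (W2), so $(wb)s(wb)^{-1}=t$ by (3.1). Also by (3.1) and (W2), we have $C_{\mathfrak h}=C_{W\setminus\mathfrak h}$, and this group preserves $\mathfrak h$ and fixes both ends of every edge leaving $\mathfrak h$.

**Definition 3.2.** For a half-space $\mathfrak h$ and $c\in C_{\mathfrak h}$, the *flip* $c_{\mathfrak h}$ is the automorphism of $\Delta$ that agrees with $c$ on $\mathfrak h$ and with the identity elsewhere. We put

$$F_{\mathfrak h}=\{c_{\mathfrak h}: c\in C_{\mathfrak h}\},\qquad G=\langle F_{\mathfrak h} : \mathfrak h \text{ a half-space}\rangle,\qquad \widetilde G=\langle \Gamma,G\rangle .$$

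On the ball of radius one around a vertex $w$, the flip $c_{\mathfrak h}$ agrees with $c$ if $w\in\mathfrak h$, and with the identity if $w\notin\mathfrak h$. In particular $F_{\mathfrak h}\cong\mathrm{Alt}(5)$. For $\gamma\in\Gamma$ and $c\in C_{\mathfrak h}$ we have

$$\gamma\, c_{\mathfrak h}\,\gamma^{-1}=(\gamma c\gamma^{-1})_{\gamma\mathfrak h}\qquad\text{and}\qquad c=c_{\mathfrak h}\,c_{W\setminus\mathfrak h}. \tag{3.2}$$

**Lemma 3.3.** *Let $\mathfrak h$ and $\mathfrak k$ be half-spaces.*

1. *If they are disjoint or cross, then $F_{\mathfrak h}$ and $F_{\mathfrak k}$ commute.*
2. *If $\mathfrak k\subseteq\mathfrak h$ and $f\in F_{\mathfrak h}$, then $fF_{\mathfrak k}f^{-1}=F_{f\mathfrak k}$.*

*Proof.* Permutations with disjoint supports commute. If the half-spaces cross, then by (W3) and (3.2) we may assume that $\mathfrak h=\mathfrak h_s$ and $\mathfrak k=\mathfrak h_t$ with $s\perp t$. Both subgroups $s$ and $t$ preserve both half-spaces, so the flips preserve each of the four pieces. On $\mathfrak h\cap\mathfrak k$ they act as elements of $s$ and of $t$, which commute. On each of the other three pieces one of the two flips acts trivially. This proves (1).

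For (2), write $f=c_{\mathfrak h}$. It agrees with $c$ on $\mathfrak k$, and $F_{\mathfrak k}$ is supported in $\mathfrak k$. So $fF_{\mathfrak k}f^{-1}=cF_{\mathfrak k}c^{-1}=F_{c\mathfrak k}=F_{f\mathfrak k}$. ∎

### 3.2 A locally finite confined subgroup

Every $g\in\widetilde G$ agrees on the ball of radius one around a vertex $w$ with a unique element $\gamma(g,w)\in\Gamma$. Indeed, this holds for elements of $\Gamma$ and for flips, and it passes to products with

$$\gamma(gh,w)=\gamma(g,hw)\,\gamma(h,w).$$

Let $\Omega$ be the underlying set of $\Gamma$. We say that $\omega\in\Omega$ lies *over* the vertex $\omega\cdot1$. The formula

$$g*\omega=\gamma(g,\omega\cdot 1)\,\omega$$

defines an action of $\widetilde G$ on $\Omega$. It covers the action on $W$, so it is faithful. The subgroup $\Gamma$ acts by left multiplication. A non-trivial element of $F_{\mathfrak h}$ moves exactly the points lying over $\mathfrak h$.

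**Proposition 3.4.** *The stabiliser of $e\in\Omega$ in $\widetilde G$ is*

$$K=\langle F_{\mathfrak h} : 1\notin\mathfrak h\rangle ,$$

*and this group is locally finite.*

*Proof.* The group $K$ fixes $e$. We claim that $\Gamma K$ is invariant under left multiplication by flips. For $\gamma\in\Gamma$ we have $F_{\mathfrak h}\gamma=\gamma F_{\mathfrak k}$ with $\mathfrak k=\gamma^{-1}\mathfrak h$. If $1\notin\mathfrak k$, then $F_{\mathfrak k}\subseteq K$. If $1\in\mathfrak k$, then $c_{\mathfrak k}=c\,(c_{W\setminus\mathfrak k})^{-1}\in\Gamma K$ by (3.2). This proves the claim, and hence $\widetilde G=\Gamma K$. Since $\Gamma$ acts freely on $\Omega$, the stabiliser of $e$ equals $K$.

Let $\mathfrak h\neq\mathfrak k$ be half-spaces that do not contain $1$. They are disjoint, nested or crossing. Suppose that $\mathfrak k\subsetneq\mathfrak h$. The last edge of a shortest path from $1$ to $\mathfrak k$ enters $\mathfrak k$, so it does not enter $\mathfrak h$. Its origin therefore already lies in $\mathfrak h$, and $d(1,\mathfrak h)<d(1,\mathfrak k)$.

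For $j\geq1$ put $K_j=\langle F_{\mathfrak h}: d(1,\mathfrak h)=j\rangle$. Distinct half-spaces at the same distance are not nested. By Lemma 3.3(1), the group $K_j$ is generated by pairwise commuting finite subgroups, so it is locally finite.

Now let $1\le d(1,\mathfrak h)<j=d(1,\mathfrak k)$ and $f\in F_{\mathfrak h}$. Either $f$ commutes with $F_{\mathfrak k}$, or $\mathfrak k\subseteq\mathfrak h$ and $fF_{\mathfrak k}f^{-1}=F_{f\mathfrak k}$. In the second case $d(1,f\mathfrak k)=j$, because $f$ is an automorphism of $\Delta$ fixing $1$. So $K_i$ normalises $K_j$ for $i<j$.

It follows that $K_j$ is normal in $\langle K_1,\dots,K_j\rangle$, and that the quotient is an image of $\langle K_1,\dots,K_{j-1}\rangle$. Local finiteness passes to quotients, extensions and increasing unions. So $K$ is locally finite. ∎

**Theorem 3.5.** *The locally finite subgroup $K\le G$ is confined. The algebra $\mathrm C^*_{\mathrm{red}}(G)$ has proper ideals $I_1\supsetneq I_2\supsetneq\cdots$ with $\bigcap_nI_n=0$.*

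*Proof.* Choose distinct $s_1,s_2,\ldots\in S$ whose supports have a point in common. The half-spaces $\mathfrak h_{s_i}$ are pairwise disjoint. Choose non-trivial $f_i\in F_{\mathfrak h_{s_i}}$. These elements commute, and every point of $\Omega$ is moved by at most one of them. In particular $\{f_1,f_2\}$ meets every point stabiliser, so $K$ is confined.

The action of $\widetilde G$ on $\Omega$ is transitive. By Proposition 3.4, all point stabilisers of $G$ on $\Omega^n$ are locally finite. So the permutation representation $\pi_n$ on $\ell^2(\Omega^n)$ extends to $\mathrm C^*_{\mathrm{red}}(G)$. Let $I_n$ be its kernel, which is a proper ideal. Repeating the last coordinate embeds $\Omega^n$ equivariantly into $\Omega^{n+1}$, so $I_{n+1}\subseteq I_n$. Consider

$$a_n=(1-f_1)(1-f_2)\cdots(1-f_{n+1}).$$

Every $n$-tuple is fixed by one of $f_1,\dots,f_{n+1}$, and the factors commute. Hence $\pi_n(a_n)=0$. On the other hand, take $\omega_i$ over $\mathfrak h_{s_i}$ for $i\le n+1$. The elements $\prod_{i\in A}f_i$ with $A\subseteq\{1,\dots,n+1\}$ send $(\omega_1,\dots,\omega_{n+1})$ to pairwise distinct tuples. Hence $\pi_{n+1}(a_n)\neq0$, and $I_{n+1}\ne I_n$.

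Finally, enumerate $\Omega$, and let $\varphi_n$ be the vector state of $\pi_n$ given by the tuple of the first $n$ points. Since the action is faithful, $\varphi_n(g)\to0$ for $g\neq e$. So $\varphi_n$ converges weak\* to the canonical trace. This trace therefore vanishes on $\bigcap_nI_n$. As it is faithful, the intersection is zero. ∎

## 4 Simplicity

**Lemma 4.1.** *The group $G$ is the subgroup of index two in $\widetilde G$ that preserves the two parts of the bipartite graph $\Delta$. It is finitely generated, contains $B$ and a non-abelian free group, and $G\cap\Gamma$ is transitive on half-spaces.*

*Proof.* By (3.2), the group $G$ is normal in $\widetilde G$ and contains every $s\in S$. Since $B$ is simple, it follows that $B\le G$. The generators $r_s$ are conjugate under $B$, so they all have the same image in $\widetilde G/G$. Hence the index is at most two. A flip fixes a vertex and so preserves the parts, while $r_s$ interchanges them. This proves the first statement.

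For any $s\in S$, the group $\widetilde G$ is generated by $B$, $r_s$ and $F_{\mathfrak h_s}$. So $\widetilde G$ and $G$ are finitely generated.

Three distinct elements of $S$ whose supports share a point give a subgroup $\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$ of $W$. Its elements of even length form a free group of rank two in $G$.

As $\operatorname{supp}s\ne X$, there is $t\perp s$. Then $r_t\in\Gamma\setminus G$ stabilises $\mathfrak h_s$. Since $\Gamma$ is transitive on half-spaces, so is $G\cap\Gamma$. ∎

**Theorem 4.2.** *The group $G$ is finitely generated, simple and non-amenable. In particular, $\mathrm C^*_{\mathrm{red}}(G)$ has a unique tracial state.*

*Proof.* In view of Lemma 4.1 and Section 2.1, only simplicity remains to be proved. Let $N$ be a normal subgroup of $G$ containing an element $g\neq e$. Then $g$ moves a vertex. Conjugating $N$ and $g$ by an element of $W$, we may assume that $v=g\cdot1\neq1$. Write $\gamma(g,1)=vb$ with $b\in B$, and fix a reduced word $v=r_{a_1}\cdots r_{a_k}$.

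We first find a half-space that $g$ moves off itself. Choose a finite set $P\subseteq X$ that meets all the sets $\operatorname{supp}a_i$ and $b^{-1}\operatorname{supp}a_i$. Infinitely many proper clopen sets contain $P$, and each of them is the support of an element of $S$. So there is $s\in S$ such that $s$ and $t=b.s$ satisfy

$$s\ne a_i,\quad s\not\perp a_i,\quad t\neq a_i,\quad t\not\perp a_i\qquad\text{for all } i.$$

The automorphism $g$ sends the oriented edge $(1,r_s)$ to $(v,vr_t)$. Hence $g\mathfrak h_s=v\mathfrak h_t$.

Let $r_tu$ be a reduced word for an element of $\mathfrak h_t$. We claim that the word $r_{a_1}\cdots r_{a_k}r_tu$ is reduced. A subword as in (W1) would have to begin with some $r_{a_i}$ and contain the displayed letter $r_t$. This would force $t=a_i$ or $t\perp a_i$, which proves the claim. Since $s\neq a_1$ and $s\not\perp a_1$, no interchanges of commuting letters can bring a letter $r_s$ to the front of this word. So $g\mathfrak h_s\cap\mathfrak h_s=\emptyset$.

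Now let $f,f'\in F_{\mathfrak h_s}$. The element $[f,g]=f\,(gf^{-1}g^{-1})$ lies in $N$. Its second factor is supported in $g\mathfrak h_s$, so it commutes with $f$ and $f'$. Therefore $[f,f']=[[f,g],f']\in N$. As $F_{\mathfrak h_s}$ is perfect, it is contained in $N$. By Lemma 4.1 and (3.2), the group $N$ contains every $F_{\mathfrak h}$. So $N=G$. ∎

## 5 The fixed point property

For a clopen set $U\subseteq X$, let $\Sigma_U\subseteq\widetilde G$ consist of

- the elements of finite order of $B$ that are supported in $U$,
- the generators $r_s$ with $\operatorname{supp}s\subseteq U$, and
- the elements of $F_{\mathfrak h_s}$ with $\operatorname{supp}s\subseteq U$.

All these elements have finite order, and $b\Sigma_Ub^{-1}=\Sigma_{bU}$ for $b\in B$.

**Lemma 5.1.** *Let $\widetilde G$ act isometrically on a complete CAT(0) space $Y$ of finite dimension. If $U\subseteq X$ is a non-empty proper clopen set, then every finite subset of $\Sigma_U$ has a common fixed point in $Y$.*

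*Proof.* We first check that $\Sigma_{U'}$ and $\Sigma_{U''}$ commute elementwise when $U'$ and $U''$ are disjoint. Let $\operatorname{supp}s\subseteq U'$ and $\operatorname{supp}t\subseteq U''$, so that $s\perp t$. Let $b\in B$ be supported in $U'$.

- The element $b$ commutes with all elements of $B$ supported in $U''$. In particular it centralises $t$. So it commutes with $r_t$ and preserves $\mathfrak h_t$, and by (3.2) it commutes with $F_{\mathfrak h_t}$.
- The generator $r_s$ commutes with $r_t$. It preserves $\mathfrak h_t$ by (W2) and centralises $t$ by (3.1). So it commutes with $F_{\mathfrak h_t}$.
- The groups $F_{\mathfrak h_s}$ and $F_{\mathfrak h_t}$ commute by (W3) and Lemma 3.3.

The remaining cases follow by symmetry.

Let $n\geq\dim Y$. By (B3), there are $b_0,\dots,b_n\in B$ such that the sets $b_iU$ are pairwise disjoint. By Theorem 2.2, there is $i$ such that every finite subset of $\Sigma_{b_iU}=b_i\Sigma_Ub_i^{-1}$ has a common fixed point. The same then holds for $\Sigma_U$. ∎

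**Theorem 5.2.** *Every isometric action of $\widetilde G$ or of $G$ on a complete CAT(0) space of finite dimension has a global fixed point.*

*Proof.* Let $\widetilde G$ act on $Y$, and let $n\geq\dim Y$. Partition $X$ into non-empty clopen sets $U_1,\dots,U_{2n+3}$.

Call an involution $\tau\in B$ a *transposition* if its support is $D\sqcup\tau D$ for a non-empty clopen set $D$. Transpositions exist by (B2) and (B3). They form a conjugation invariant set, so they generate the simple group $B$. By (B2), a transposition $\tau$ is the product of its restrictions to the sets $D_{ij}\sqcup\tau D_{ij}$, where $D_{ij}=D\cap U_i\cap\tau U_j$. Since $B$ is finitely generated, it therefore has a finite generating set $T$ of involutions, each supported in a union of at most two of the sets $U_i$.

Choose $s\in S$ with support $U_1$. The finite set

$$\Sigma=T\cup\{r_s\}\cup F_{\mathfrak h_s}$$

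generates $\widetilde G$. Any $n+1$ of its elements lie in $\Sigma_U$, where $U$ is a union of at most $2n+2$ of the sets $U_i$. Such a set $U$ is proper, so these elements have a common fixed point by Lemma 5.1. By Theorem 2.1, the set $\Sigma$ has a common fixed point, and this point is fixed by $\widetilde G$.

Now let $G$ act on $Y$. Since $G$ has index two, there is an induced isometric action of $\widetilde G$ on $Y\times Y$, in which $G$ preserves the factors and acts on the first one in the given way. The space $Y\times Y$ is complete and CAT(0), and its dimension is at most $2\dim Y$. So $\widetilde G$ fixes a point of $Y\times Y$, and its first coordinate is fixed by $G$. ∎

Together with Lemma 4.1 and Theorems 3.5 and 4.2, this proves Theorem B.

**Remark 5.3.** The restriction on the dimension cannot be removed. The group $G$ acts with unbounded orbits on the Davis complex of $W$, an infinite-dimensional CAT(0) cube complex with $1$-skeleton $\Delta$. In particular $G$ does not have property (T).

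## 6 Examples

Thompson's group $V$ is admissible, and it gives the most concrete instance of Theorem B. To obtain the embedding statement we use the twisted Brin–Thompson groups of Belk and Zaremsky [BZ22].

Let $Q$ act faithfully on a countable set $I$. The group $IV_Q$ consists of the homeomorphisms of the Cantor set $(\{0,1\}^{\mathbb N})^I$ that are given, on each piece of a finite partition into dyadic bricks, by a prefix replacement combined with a permutation of coordinates from $Q$. It contains $Q$. By [BZ22] it is simple, and it is finitely generated if $Q$ is finitely generated and has finitely many orbits on $I$.

**Theorem 6.1.** *Every countable group embeds into a finitely generated simple group with the two properties in Theorem A. There are continuum many isomorphism classes of such groups.*

*Proof.* Every countable group embeds into a finitely generated group $Q$, by the theorem of Higman, Neumann and Neumann. Let $Q$ act on $I=Q$ by translation, and put $B=IV_Q$.

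Condition (B1) is the result just quoted, and (B2) follows from the definition and compactness. For (B3), note that a non-empty clopen set is a finite disjoint union of dyadic bricks, and that the number of bricks can be increased at will by subdivision. So given two non-empty proper clopen sets, we can match their bricks, and the bricks of their complements, by prefix replacements.

Thus $B$ is admissible, and Theorem B provides a group $G\geq B\geq Q$ with the required properties. There are continuum many finitely generated groups, and each $G$ has only countably many finitely generated subgroups. This gives the last statement. ∎

For property (T) we need the following result of Chifan, Ioana, Osin and Sun [CIOS23, Section 4]. A stronger version is recorded in [ACF26, Corollary 2.3].

**Theorem 6.2.** *For every finitely generated group $A$ there is a group $H$ with property (T) and a normal subgroup $N=\bigoplus_{q\in H/N}A_q$ such that each $A_q$ is isomorphic to $A$, and $hA_qh^{-1}=A_{hq}$ for all $h\in H$ and $q\in H/N$.*

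**Corollary 6.3.** *Every countable group embeds into a group with property (T) that has the unique trace property and is not C\*-simple.*

*Proof.* Embed the given group into a group $A$ as in Theorem 6.1, and let $H$ and $N$ be as in Theorem 6.2. The group $A$ is not C\*-simple, and it is isomorphic to a normal subgroup of the normal subgroup $N$. So $H$ is not C\*-simple, by Section 2.1.

Let $R$ be an amenable normal subgroup of $H$. The projection of $R\cap N$ to each $A_q$ is amenable and normal, hence trivial. So $R\cap N=\{e\}$, and $R$ centralises $N$. An element centralising $N$ normalises each $A_q$, and so lies in $N$. Hence $R=\{e\}$. The amenable radical of $H$ is therefore trivial, and $\mathrm C^*_{\mathrm{red}}(H)$ has a unique tracial state. ∎

**Remark 6.4.** For the mere existence of a Kazhdan example, one of Le Boudec's finitely generated groups can be used for $A$. In all these examples the failure of C\*-simplicity is inherited from a subnormal subgroup without property (T). We do not know whether an infinite simple group with property (T) must be C\*-simple.
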